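\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sect}[1]{\bigskip\par\noindent{\bf\boldmath #1}\par\nopagebreak\medskip}
\newcommand{\st}[1]{\medskip\par{\bf #1}}
\begin{document}

\begin{center}
{\Large Copies of $\omega^{*}$ in $\omega^{*}$ Which Are OK-Sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}

Theorem. Assume OCA + MA, and let $e:\omega^{*}\rightarrow\omega^{*}$ be
an embedding. Then

(a) every infinite subset of $\omega$ contains an infinite set $T$ such
that, for some $f:\omega\rightarrow\omega$, the map $\beta f\circ e$ is
the identity on $T^{*}$;

(b) $e[\omega^{*}]$ is an $\omega_{1}$-OK set if and only if it is clopen.

Corollary. The existence of a nowhere dense $\cc$-OK copy of
$\omega^{*}$ in $\omega^{*}$ is independent of ZFC. This settles a
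question of Hart and van Mill.

\medskip
AMS Classification Numbers: Primary 54D40, 54A35; Secondary 03E35, 03E50,
54C25

\sect{\S1. Introduction.}

Countable sets carry the discrete topology. For a countable set $S$ we
regard $\beta S$ as the space of ultrafilters on $S$, and for
$A\subseteq S$ we put $A^{*}=(\cl_{\beta S}A)\setminus S$. The clopen
subsets of $S^{*}$ are exactly the sets $A^{*}$. An indexed family of sets
is {\em almost disjoint} if members with distinct indices have finite
intersection. Every countably infinite set carries an almost disjoint
family of $\omega_{1}$ infinite subsets.

The continuous extension of a function $g:S\rightarrow P$ is written
$\beta g:\beta S\rightarrow\beta P$. Thus $B\in\beta g(x)$ if and only if
$g^{-1}[B]\in x$. If $g$ is finite-to-one, then $\beta g$ restricts to a
map $g^{*}$ of $S^{*}$ onto $(g[S])^{*}$.

A closed set $K\subseteq P^{*}$ is {\em ccc over fin} if there is no
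uncountable family of pairwise disjoint clopen subsets of $P^{*}$ each of
which meets $K$. This property passes to closed subsets of $K$.

By OCA we mean Todor\v{c}evi\'{c}'s Open Coloring Axiom, and by MA
Martin's Axiom. Their conjunction follows from the Proper Forcing Axiom,
is consistent relative to ZFC alone, and implies $\cc>\omega_{1}$; see
[11] and [4]. We use it only through the next two theorems. The first
collects standard consequences of MA $+\ \cc>\omega_{1}$.

\st{1.1. Theorem} (OCA + MA). (a) For every family of at most $\omega_{1}$
functions from $\omega$ to $\omega$ there is $d:\omega\rightarrow\omega$
which exceeds each of them at all but finitely many arguments.

(b) Let ${\cal A}$ and ${\cal B}$ be families of subsets of $\omega$ with
$|{\cal A}|\leq\omega$ and $|{\cal B}|\leq\omega_{1}$, and let $A\cap B$ be
finite whenever $A\in{\cal A}$ and $B\in{\cal B}$. Then there is
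$H\subseteq\omega$ such that $A\setminus H$ and $B\cap H$ are finite for
all $A\in{\cal A}$ and $B\in{\cal B}$.

(c) Let $T\subseteq\omega\setminus\{0\}$, and for $\xi<\omega_{1}$ let
$h_{\xi}$ be a function defined on an infinite subset of $T$, with
$h_{\xi}(i)\in\{0,\ldots,i-1\}$. Then there is
$h\in\prod_{i\in T}\{0,\ldots,i-1\}$ which agrees with each $h_{\xi}$
infinitely often.~~$\Box$

\medskip
Here (b), which goes back to Rothberger [10], follows from (a): if
${\cal A}=\{A_{n}:n<\omega\}$, take $H=\bigcup_{n}(A_{n}\setminus d(n))$ for
a sufficiently fast $d$. For (c), apply MA to the countable partial order
of finite approximations to $h$.

The second theorem is the Stone dual of Farah's lifting theorem for
homomorphisms into ${\cal P}(\omega)/{\rm fin}$; see [4](Chapter 3, in
particular \S3.8).

\st{1.2. Theorem} (OCA + MA). Let $S$ and $P$ be countably infinite sets
and let $\varphi:S^{*}\rightarrow P^{*}$ be continuous. Then there are a
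(possibly empty) set $T\subseteq S$ and a finite-to-one function
$\sigma:T\rightarrow P$ such that $\varphi$ agrees with $\sigma^{*}$ on
$T^{*}$ and $\varphi[(S\setminus T)^{*}]$ is ccc over fin.~~$\Box$

\medskip
If $\varphi[S^{*}]$ is not ccc over fin then this set $T$ must be infinite,
and it has an infinite subset on which $\sigma$ is one-to-one. So we have
the following.

\st{1.3. Corollary} (OCA + MA). If in 1.2 the set $\varphi[S^{*}]$ is not
ccc over fin, then there are an infinite $T\subseteq S$ and a one-to-one
$\sigma:T\rightarrow P$ such that $\varphi$ agrees with $\sigma^{*}$ on
$T^{*}$. In particular $\varphi[S^{*}]\supseteq G^{*}$ for some infinite
$G\subseteq P$.~~$\Box$

\medskip
Let $K$ be a closed subset of $\omega^{*}$. It is a {\em $P$-set} if every
countable intersection of neighborhoods of $K$ is a neighborhood of $K$.
It is a {\em weak $P$-set} if it misses the closure of every countable
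subset of $\omega^{*}\setminus K$. It is {\em $\kappa$-OK} (Kunen [7] for
points, van Mill [8] for sets) if for every sequence
$\langle U_{n}:1\leq n<\omega\rangle$ of neighborhoods of $K$ there are
neighborhoods $V_{\xi}$ $(\xi<\kappa)$ of $K$ such that
\[
V_{\xi_{1}}\cap\cdots\cap V_{\xi_{n}}\subseteq U_{n}
\quad\mbox{whenever $n\geq1$ and }\xi_{1}<\cdots<\xi_{n}<\kappa .
\]
These notions are related by
\[
\mbox{clopen}\ \Rightarrow\ \mbox{$P$-set}\ \Rightarrow\
\mbox{$\cc$-OK}\ \Rightarrow\ \mbox{$\omega_{1}$-OK}\ \Rightarrow\
\mbox{weak $P$-set}.
\]

The OK-sets are the usual ZFC substitute for $P$-sets. Kunen [7] proved
that $\cc$-OK points exist. Van Mill [8] proved that the projective cover
of every ccc continuous image of $\omega^{*}$ embeds in $\omega^{*}$ as a
$\cc$-OK set.

For nowhere dense copies of $\omega^{*}$ itself the following is known.
Under the Continuum Hypothesis there is one which is a $P$-set (Balcar,
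Frankiewicz and Mills [1]; see also [9]). Just [6] showed it consistent
that none is a $P$-set. Dow [2] constructed in ZFC a nowhere dense copy
which is not of the form $(\cl D)\setminus D$ with $D$ countable and
discrete, and Dow and van Mill [3] improved this to a copy which is a weak
$P$-set. The intermediate case is raised by Hart and van Mill
[5](Question~19):

\begin{quote}
Is there a nowhere dense copy of $\omega^{*}$ in $\omega^{*}$ that is a
$\cc$-OK set?
\end{quote}

\noindent We show that under OCA + MA there is not even an $\omega_{1}$-OK
one. This strengthens Just's consistency result, and it shows that the
theorem of Dow and van Mill cannot be improved in ZFC to any earlier term
of the chain displayed above.

The argument has three parts. \S2 shows that an embedding of $\omega^{*}$
into $\omega^{*}$ is locally, on a dense open set, a section of a map of
the form $\beta f$. \S3 splits a family of $\omega_{1}$ sets of finite order into
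finitely many almost disjoint families. \S4 applies this splitting on each
fiber of $f$ and proves the main theorem. Some questions are collected in
\S5.

\sect{\S2. Embeddings of $\omega^{*}$ as Sections.}

The range of a nowhere dense embedding is ccc over fin, by Theorem 1.2, and
that theorem applied to the embedding says nothing further. We therefore
first compose with a map which makes the range large, and apply the theorem
to the composition.

\st{2.1. Theorem} (OCA + MA). Let $e:\omega^{*}\rightarrow\omega^{*}$ be
continuous, and let $W\subseteq\omega$ be such that $e[W^{*}]$ is infinite.
Then there are an infinite $T\subseteq W$ and $f:\omega\rightarrow\omega$
such that $\beta f(e(x))=x$ for all $x\in T^{*}$.

Proof. The infinite set $e[W^{*}]$ meets infinitely many pairwise disjoint
clopen sets. So there is a partition $\{B_{n}:n<\omega\}$ of $\omega$ such
that each $B_{n}^{*}$ meets $e[W^{*}]$. Let $g:\omega\rightarrow\omega$ take
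the value $n$ on $B_{n}$. Choose pairwise disjoint sets $L_{n}\subseteq W$
with
\[
L_{n}^{*}=W^{*}\cap e^{-1}[B_{n}^{*}] ;
\]
each $L_{n}$ is infinite.

Let $\{R_{\xi}:\xi<\omega_{1}\}$ be an almost disjoint family of infinite
subsets of $\omega$, and choose $C_{\xi}\subseteq W$ with
\[
C_{\xi}^{*}=W^{*}\cap e^{-1}\big[(g^{-1}[R_{\xi}])^{*}\big].
\]
For $n\in R_{\xi}$ we have $B_{n}\subseteq g^{-1}[R_{\xi}]$, so
$L_{n}\setminus C_{\xi}$ is finite. By 1.1(a) there is
$d:\omega\rightarrow\omega$ such that, for each $\xi$, we have
$L_{n}\setminus C_{\xi}\subseteq d(n)$ for all but finitely many
$n\in R_{\xi}$. Pick $l_{n}\in L_{n}\setminus d(n)$ and put
$S=\{l_{n}:n<\omega\}$. Then $|S\cap L_{n}|=1$ for every $n$, and
$S\cap C_{\xi}$ is infinite for every $\xi$.

Let $\varphi$ be the restriction of $\beta g\circ e$ to $S^{*}$. If
$\varphi(x)=n\in\omega$, then $e(x)\in B_{n}^{*}$ and hence
$x\in S^{*}\cap L_{n}^{*}=\emptyset$. Thus $\varphi$ maps $S^{*}$ into
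$\omega^{*}$. It carries the nonempty set $(S\cap C_{\xi})^{*}$ into
$R_{\xi}^{*}$, and the sets $R_{\xi}^{*}$ are pairwise disjoint, so
$\varphi[S^{*}]$ is not ccc over fin.

By Corollary 1.3 there are an infinite $T\subseteq S$ and a one-to-one
$\sigma:T\rightarrow\omega$ such that $\varphi=\sigma^{*}$ on $T^{*}$. Choose
$\tau:\omega\rightarrow\omega$ with $\tau(\sigma(i))=i$ for $i\in T$, and
let $f=\tau\circ g$. For $x\in T^{*}$ we have
\[
\beta f(e(x))=\beta\tau(\varphi(x))=\beta\tau(\sigma^{*}(x))=x.\quad\Box
\]

\st{2.2. Corollary} (OCA + MA). If $e:\omega^{*}\rightarrow\omega^{*}$ is an
embedding, then $x\leq e(x)$ in the Rudin--Keisler order for all $x$ in a
dense open subset of $\omega^{*}$.~~$\Box$

\medskip
The next lemma, which needs no additional axiom, locates such a section
with respect to the fibers of $f$.

\st{2.3. Lemma.} Let $T\subseteq\omega$ be infinite, let
$e:T^{*}\rightarrow\omega^{*}$ be continuous, and let
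$f:\omega\rightarrow\omega$ satisfy $\beta f(e(x))=x$ for all $x\in T^{*}$.
Write $K_{0}=e[T^{*}]$, $A=f^{-1}[T]$, and $A_{i}=f^{-1}[\{i\}]$ for
$i\in T$.

(a) $K_{0}\subseteq A^{*}$, and $K_{0}\cap A_{i}^{*}=\emptyset$ for each
$i\in T$.

(b) If $K_{0}$ is ccc over fin, and if $D\subseteq A$ meets each $A_{i}$ in
a finite set, then $K_{0}\cap D^{*}=\emptyset$.

Proof. For $x\in T^{*}$ and $R\subseteq T$ the hypothesis gives
\[
f^{-1}[R]\in e(x)\quad\mbox{if and only if}\quad R\in x. \tag{$*$}
\]
Taking $R=T$ and $R=\{i\}$ we obtain (a).

If (b) fails, the clopen set $e^{-1}[D^{*}]$ is $R^{*}$ for some infinite
$R\subseteq T$. Let $\{R_{\xi}:\xi<\omega_{1}\}$ be an almost disjoint
family of infinite subsets of $R$, and put $D_{\xi}=D\cap f^{-1}[R_{\xi}]$.
By $(*)$ we have $e[R_{\xi}^{*}]\subseteq D_{\xi}^{*}$, so each $D_{\xi}^{*}$
meets $K_{0}$. But for $\xi\neq\eta$ the set
\[
D_{\xi}\cap D_{\eta}=\bigcup\{D\cap A_{i}:i\in R_{\xi}\cap R_{\eta}\}
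\]
is finite. This is impossible, since $K_{0}$ is ccc over fin.~~$\Box$

\sect{\S3. Concerning Families of Finite Order.}

Let $1\leq m<\omega$. We say that a family
$\langle X_{\xi}:\xi<\omega_{1}\rangle$ of subsets of $\omega$ has {\em order
at most $m$} if any $m+1$ members with distinct indices have finite
intersection. The families of order at most $1$ are the almost disjoint
families. In the partitions below, empty pieces are allowed.

\st{3.1. Lemma} (OCA + MA). If $\langle X_{\xi}:\xi<\omega_{1}\rangle$ has
order at most $m$, then there are partitions
$X_{\xi}=\bigcup_{j<m}X_{\xi,j}$ such that for each $j<m$ the family
$\langle X_{\xi,j}:\xi<\omega_{1}\rangle$ is almost disjoint.

Proof. We use induction on $m$, the case $m=1$ being trivial. Let $m\geq2$
and fix $\xi<\omega_{1}$. The family
\[
{\cal A}_{\xi}=\Big\{X_{\xi}\cap\bigcap_{\eta\in F}X_{\eta}:
F\subseteq\xi,\ |F|=m-1\Big\}
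\]
is countable, and each of its members has finite intersection with each
$X_{\zeta}$ for $\xi<\zeta<\omega_{1}$. By 1.1(b) there is
$H_{\xi}\subseteq X_{\xi}$ such that

(i) $E\setminus H_{\xi}$ is finite for every $E\in{\cal A}_{\xi}$, and

(ii) $H_{\xi}\cap X_{\zeta}$ is finite whenever $\xi<\zeta<\omega_{1}$.

\noindent By (ii) the family $\langle H_{\xi}:\xi<\omega_{1}\rangle$ is almost
disjoint. If $\xi_{1}<\cdots<\xi_{m}$, then
\[
\bigcap_{k=1}^{m}(X_{\xi_{k}}\setminus H_{\xi_{k}})\subseteq
\Big(\bigcap_{k=1}^{m}X_{\xi_{k}}\Big)\setminus H_{\xi_{m}},
\]
and the set on the right is finite by (i). Hence
$\langle X_{\xi}\setminus H_{\xi}:\xi<\omega_{1}\rangle$ has order at most
$m-1$. The inductive hypothesis, applied to this family, supplies the pieces
$X_{\xi,j}$ for $j<m-1$, and we put $X_{\xi,m-1}=H_{\xi}$.~~$\Box$

\sect{\S4. $K$ Is Clopen for $K$ an $\omega_{1}$-OK Copy of $\omega^{*}$.}

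The OK property yields $\omega_{1}$ neighborhoods of a section whose traces
on each fiber of $f$ form a family of finite order. We split these traces by
Lemma 3.1 and select one of the resulting almost disjoint families in each
fiber. The selection must be made so that what remains of each neighborhood
still meets the section, and for this we use Farah's theorem once more.

\st{4.1. Theorem} (OCA + MA). If $K\subseteq\omega^{*}$ is homeomorphic to
$\omega^{*}$ and is $\omega_{1}$-OK, then $K$ is clopen.

Proof. Let $e$ be a homeomorphism of $\omega^{*}$ onto $K$, and suppose that
$K$ is not clopen. By Theorem 1.2 there is $W\subseteq\omega$ such that
$e[(\omega\setminus W)^{*}]$ is clopen in $\omega^{*}$ and $e[W^{*}]$ is ccc
over fin. Since $K$ is not clopen, $W$ is infinite. By Theorem 2.1 there are
an infinite $T\subseteq W$ and $f:\omega\rightarrow\omega$ such that
$\beta f(e(x))=x$ for $x\in T^{*}$. We may assume that $0\notin T$.

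Define $K_{0}=e[T^{*}]$, $A$ and $A_{i}$ $(i\in T)$ as in Lemma 2.3. The set
$K_{0}$, being contained in $e[W^{*}]$, is ccc over fin. We shall contradict
this in four steps.

\medskip
{\em Step 1: Neighborhoods of finite order on each fiber.}
Since $K_{0}$ is relatively clopen in the compact set $K$, there is a clopen
$O\subseteq\omega^{*}$ with $O\cap K=K_{0}$. By 2.3(a), each of the clopen
sets
\[
U_{n}=\omega^{*}\setminus\bigcup\{O\cap A_{i}^{*}:i\in T,\ i<n\}
\qquad(1\leq n<\omega)
\]
contains $K$. Let $\langle V_{\xi}:\xi<\omega_{1}\rangle$ witness for this
sequence that $K$ is $\omega_{1}$-OK. Each $V_{\xi}\cap O\cap A^{*}$ is a
neighborhood of the compact set $K_{0}$, so there is $X_{\xi}\subseteq A$
with
\[
K_{0}\subseteq X_{\xi}^{*}\subseteq V_{\xi}\cap O .
\]
If $i\in T$ and $F\subseteq\omega_{1}$ has $i+1$ elements, then
\[
\bigcap_{\xi\in F}(X_{\xi}\cap A_{i})^{*}\subseteq
U_{i+1}\cap O\cap A_{i}^{*}=\emptyset .
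\]
Thus $\langle X_{\xi}\cap A_{i}:\xi<\omega_{1}\rangle$ has order at most $i$.
Lemma 3.1 gives partitions $X_{\xi}\cap A_{i}=\bigcup_{j<i}X_{\xi,i,j}$ such
that
\[
X_{\xi,i,j}\cap X_{\eta,i,j}\mbox{ is finite whenever }
i\in T,\ j<i\mbox{ and }\xi\neq\eta. \tag{1}
\]

{\em Step 2: A partial selection for each neighborhood.}
Let $P=\{\langle i,j\rangle:i\in T,\ j<i\}$, and let $\pi:P\rightarrow T$ be
the first projection, which is finite-to-one. Fix $\xi<\omega_{1}$. The sets
$X_{\xi,i,j}$ partition $X_{\xi}$, so there is $g_{\xi}:\omega\rightarrow P$
which takes the value $\langle i,j\rangle$ on $X_{\xi,i,j}$; its values off
$X_{\xi}$ are immaterial. Let $\varphi_{\xi}$ be the restriction of
$\beta g_{\xi}\circ e$ to $T^{*}$.

We have $\pi\circ g_{\xi}=f$ on $X_{\xi}$, and $X_{\xi}\in e(x)$ for
$x\in T^{*}$. Hence
\[
\beta\pi(\varphi_{\xi}(x))=\beta f(e(x))=x\qquad(x\in T^{*}).
\]
It follows that $\varphi_{\xi}$ maps $T^{*}$ into $P^{*}$, and that its range
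meets $(\pi^{-1}[R])^{*}$ for every infinite $R\subseteq T$. Since $\pi$ is
finite-to-one, it pulls an almost disjoint family on $T$ back to an almost
disjoint family on $P$. Therefore $\varphi_{\xi}[T^{*}]$ is not ccc over fin.

By Corollary 1.3 there is an infinite $G_{\xi}\subseteq P$ such that
\[
G_{\xi}^{*}\subseteq\varphi_{\xi}[T^{*}]. \tag{2}
\]
Passing to an infinite subset, we may assume that $\pi$ is one-to-one on
$G_{\xi}$. Then $G_{\xi}$ is the graph of a function defined on an infinite
subset of $T$.

\medskip
{\em Step 3: One selection for all the neighborhoods.}
By 1.1(c) there is a function $h$ on $T$ whose graph $G\subseteq P$ meets
every $G_{\xi}$ in an infinite set. Put
\[
Y_{\xi}=\bigcup_{i\in T}X_{\xi,i,h(i)}=X_{\xi}\cap g_{\xi}^{-1}[G].
\]
Given $\xi$, use (2) to find $x\in T^{*}$ with
$\varphi_{\xi}(x)\in(G\cap G_{\xi})^{*}$. Then $g_{\xi}^{-1}[G]\in e(x)$, and
also $X_{\xi}\in e(x)$. This shows that
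\[
Y_{\xi}^{*}\cap K_{0}\neq\emptyset\qquad(\xi<\omega_{1}). \tag{3}
\]

{\em Step 4: Removal of the overlaps.}
For $\xi\neq\eta$ and $i\in T$, the set
\[
Y_{\xi}\cap Y_{\eta}\cap A_{i}=X_{\xi,i,h(i)}\cap X_{\eta,i,h(i)}
\]
is finite by (1). There are only $\omega_{1}$ pairs $\xi\neq\eta$. So by
1.1(a) there is $d:\omega\rightarrow\omega$ such that, for each pair, we have
$Y_{\xi}\cap Y_{\eta}\cap A_{i}\subseteq d(i)$ for all but finitely many
$i\in T$. Let
\[
D=\bigcup_{i\in T}(A_{i}\cap d(i)).
\]
Then $(Y_{\xi}\cap Y_{\eta})\setminus D$ is finite for $\xi\neq\eta$, so the
clopen sets $(Y_{\xi}\setminus D)^{*}$ $(\xi<\omega_{1})$ are pairwise
disjoint. By 2.3(b) we have $K_{0}\cap D^{*}=\emptyset$, so by (3) each of
these clopen sets meets $K_{0}$. Thus $K_{0}$ is not ccc over fin, and this
contradiction completes the proof.~~$\Box$

\st{4.2. Corollary.} If ZFC is consistent, then the statement
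``$\omega^{*}$ contains a nowhere dense $\cc$-OK set homeomorphic to
$\omega^{*}$'' is independent of ZFC. The same is true with $\omega_{1}$ in
place of $\cc$.

Proof. Under the Continuum Hypothesis every compact zero-dimensional
$F$-space of weight at most $\cc$, and in particular $\omega^{*}$, embeds in
$\omega^{*}$ as a nowhere dense $P$-set ([1], [9]). A $P$-set is $\kappa$-OK
for every $\kappa$, since one may take $V_{\xi}=\bigcap_{n}U_{n}$ for all
$\xi$.

Under OCA + MA, a $\cc$-OK copy of $\omega^{*}$ is $\omega_{1}$-OK, and an
$\omega_{1}$-OK copy is a nonempty open set by Theorem 4.1.~~$\Box$

\st{4.3. Remarks.} (a) The cardinal $\omega_{1}$ in Theorem 4.1 cannot be
lowered, because every closed set is $\omega$-OK: take
$V_{k}=U_{1}\cap\cdots\cap U_{k+1}$ for $k<\omega$. Nor can
``$\omega_{1}$-OK'' be replaced by ``a weak $P$-set'', in view of [3].

(b) Under OCA + MA, then, the properties ``clopen'', ``$P$-set'',
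``$\cc$-OK'' and ``$\omega_{1}$-OK'' coincide for copies of $\omega^{*}$ in
$\omega^{*}$, while ``weak $P$-set'' is strictly weaker.

\sect{\S5. Questions.}

The $\cc$-OK sets furnished by van Mill's theorem satisfy the countable chain
condition. Theorem 4.1 suggests that some restriction of this kind may be
unavoidable.

\st{5.1. Question.} Assume OCA + MA. Must a nowhere dense $\omega_{1}$-OK
subset of $\omega^{*}$ which is a continuous image of $\omega^{*}$ satisfy the
countable chain condition?~~$\Box$

\medskip
An $\omega_{1}$-OK set misses the closure of every ccc subspace of its
complement. This weaker property does not seem to provide the families of
finite order used in Step 1 above.

\st{5.2. Question.} Is there in ZFC a nowhere dense copy of $\omega^{*}$ in
$\omega^{*}$ which misses the closure of every ccc subspace of its
complement?~~$\Box$

\medskip
Finally, apart from the inequality $\cc>\omega_{1}$, OCA enters our proof only
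through Theorem 1.2.

\st{5.3. Question.} Is MA $+\ \cc>\omega_{1}$ consistent with the existence of
a nowhere dense $\cc$-OK copy of $\omega^{*}$ in $\omega^{*}$?~~$\Box$

\newpage
\begin{center}
{\large List of References}
\end{center}

[1] B. Balcar, R. Frankiewicz and C. Mills. More on nowhere dense closed
$P$-sets. Bull. Acad. Polon. Sci. S\'{e}r. Sci. Math. 28 (1980), 295--299.

[2] Alan Dow. A non-trivial copy of $\beta\mathbb{N}\setminus\mathbb{N}$.
Proc. Amer. Math. Soc. 142 (2014), 2907--2913.

[3] Alan Dow and Jan van Mill. Many weak $P$-sets. Topology and Its
Applications 323 (2023). MR4518082.

[4] Ilijas Farah. Analytic Quotients: Theory of Liftings for Quotients over
Analytic Ideals on the Integers. Memoirs Amer. Math. Soc. 148, no. 702. 2000.

[5] Klaas Pieter Hart and Jan van Mill. Problems on $\beta\mathbb{N}$.
Topology and Its Applications 364 (2025), Article 109092. (Question numbers
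as in arXiv:2205.11204.)

[6] Winfried Just. Nowhere dense $P$-subsets of $\omega^{*}$. Proc. Amer.
Math. Soc. 106 (1989), 1145--1146.

[7] Kenneth Kunen. Weak $P$-points in ${\bf N}^{*}$. Colloquia Mathematica
Societatis J\'{a}nos Bolyai 23 (1978), 741--749.

[8] Jan van Mill. Sixteen topological types in $\beta\omega\setminus\omega$.
Topology and Its Applications 13 (1982), 43--57.

[9] Jan van Mill. An introduction to $\beta\omega$. In: Handbook of
Set-theoretic Topology, pp. 503--567. Edited by K. Kunen and J. E. Vaughan.
North-Holland. Amsterdam. 1984.

[10] Fritz Rothberger. Sur les familles ind\'{e}nombrables de suites de
nombres naturels et les probl\`{e}mes concernant la propri\'{e}t\'{e} $C$.
Proc. Cambridge Philos. Soc. 37 (1941), 109--126.

[11] Stevo Todor\v{c}evi\'{c}. Partition Problems in Topology. Contemporary
Mathematics, vol. 84. American Mathematical Society. Providence, Rhode
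Island. 1989.

\end{document}
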